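\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Weighted shadow-complexity and trisection genus]
{The sharp weight in the inequality between shadow-complexity and trisection genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K41, 57Q15; Secondary 57R65.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmbasic}{Theorem~\ref{thm:basic}}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmexamples}{Theorem~\ref{thm:examples}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Nbd}{\mathrm{Nbd}}
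\newcommand{\shco}{\mathrm{sc}}

\begin{document}

\begin{abstract}
Naoe and Ogawa stated that the trisection genus and the $r$-weighted
shadow-complexity of a closed $4$-manifold $W$ satisfy
$g(W)\leq2+2\mathrm{sc}_r(W)$ for every $r\geq1/2$.
We show that this statement is false, and that the inequality holds for all $W$
if and only if $r\geq3/4$.
A short local argument, which uses neither Kirby diagrams nor hyperbolic geometry,
proves it for $r\geq1$, and also proves the bound with $r=1/2$ for shadows
whose singular set is connected.
A counting argument and a splitting lemma then give the weight $3/4$.
\end{abstract}
\maketitle

%======================================================================
\section{Introduction}

A \textit{shadow}, in the sense of Turaev \cite{Tur94}, is a simple polyhedron
serving as a $2$-skeleton of a closed oriented smooth $4$-manifold $W$.
By counting true vertices of shadows, Costantino \cite{Cos06} defined the
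shadow-complexity, and manifolds of low complexity have been studied in
\cite{Cos06,Mar11,KMN22}.
A \textit{trisection}, in the sense of Gay and Kirby \cite{GK16}, presents $W$
as a union of three $1$-handlebodies around a central surface.
The least genus of such a surface is the \textit{trisection genus} $g(W)$.

To compare the two descriptions, Naoe and Ogawa introduced the
\textit{$r$-weighted shadow-complexity} $\shco_r(W)$.
It is the minimum over all shadows $X$ of a quantity $c_r(X)$ that counts $1$ for
each true vertex and $r(1-\chi(R))$ for each region $R$.
Their main theorem \cite[Theorem~4.11]{NO24} asserts that
\begin{equation}\label{eq:NO}
g(W)\leq 2+2\shco_r(W)
\end{equation}
for every $W$ and every $r\geq1/2$. We know of no other treatment of this inequality.

This paper gives a simpler proof of \eqref{eq:NO}.
We do not prove it in the whole stated range, because it is false for $1/2\leq r<3/4$.

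\begin{thmexamples}
For every $k\geq1$, there is a closed $4$-manifold $W_k$ such that
$g(W_k)\geq3k$ and $\shco_r(W_k)\leq2rk$ for all $r\geq0$.
Hence \eqref{eq:NO} fails for every $r<3/4$.
\end{thmexamples}

For example, $g(W_3)\geq9$, while $2+2\shco_{1/2}(W_3)\leq8$.
The construction needs only Section~\ref{sec:prelim}.
The error in \cite{NO24} lies in the proof of Lemma~4.2 there.
For a shadow with $c$ true vertices, the number of singular edges outside the
spanning tree is taken to be $c+1$.
This number is $c+m$ when the singular set has $m$ components, so the count is
right only for $m=1$.
Our basic estimate contains the bound of \cite{NO24} for that case, and applies to
every shadow.

\begin{thmbasic}
If $W$ has a shadow $X$ whose singular set has $m$ components, then
\[
g(W)\leq2+2c_{1/2}(X)+\max\{m-1,0\}\leq 2+2c_1(X).
\]
\end{thmbasic}

By using the same construction more economically, we obtain \eqref{eq:NO} for every
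weight for which it is true.

\begin{thmmain}
If $r\geq3/4$, then $g(W)\leq2+2\shco_r(W)$ for every closed $4$-manifold $W$.
\end{thmmain}

We keep the general plan of \cite{NO24}: cut the regions into disks, join the
attaching circles of the $2$-handles by tunnels across the $1$-handles, and
destabilize the resulting trisection at a triple line.
The simplification is to test the tunnels in the link of each vertex separately.
For true vertices, these local pieces are those of Costantino and Thurston \cite{CT08}.
The local test replaces the immersion into $S^3$ and the Kirby diagram used in
\cite{NO24}.
It also shows that one tunnel is superfluous at every component of the singular set,
apart from certain circles, and any one of those circles visibly carries a
destabilization.
So we need neither the exclusion of shadows with a single region
\cite[Lemma~4.6]{NO24}, which rests on \cite{Cos06} and on the hyperbolic structures
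of \cite{CT08}, nor the exchange of cut systems in
\cite[Lemma~4.8 and Proposition~4.9]{NO24}.

Theorem~\ref{thm:basic} is proved in this way in Section~\ref{sec:tunnels}.
The passage from $r\geq1$ to $r\geq3/4$ in Section~\ref{sec:weight} takes some
classical $3$-manifold topology in addition.
No result of \cite{NO24} is used.

%======================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Assumption and notations}
\begin{itemize}
\item
Manifolds of dimension $3$ and $4$ are smooth, compact, connected and oriented.
Surfaces may be non-orientable.
\item
$\Nbd(A;B)$ is a regular neighborhood of $A$ in $B$, and the closure of its
complement is the \textit{exterior} of $A$.
\item
A \textit{$1$-handlebody} is a boundary connected sum of $k\geq0$ copies of
$S^1\times B^3$.
\item
If the boundary of a $4$-manifold $M$ is a connected sum of $k\geq0$ copies of
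$S^1\times S^2$, then $\widehat M$ denotes $M$ closed up by a $1$-handlebody.
It is independent of the gluing by Laudenbach and Po\'enaru \cite{LP72}.
In particular, $M\natural M'$ closes up to $\widehat M\#\widehat{M'}$.
\end{itemize}

\subsection{Simple polyhedra and shadows}
A \textit{simple polyhedron} is a compact connected polyhedron $X$ in which the link
of each point is a circle, a theta graph, the complete graph $K_4$, or an arc.
Points with link $K_4$ are \textit{true vertices}, and $c(X)$ is their number.
Together with the points whose link is a theta graph, they form the
\textit{singular set} $S(X)$.
Points whose link is an arc form the \textit{boundary} $\partial X$.
The components of $X\setminus S(X)$ are the \textit{regions}.

An embedding of $X$ in a $4$-manifold is \textit{locally flat} if $X$ lies in a smooth
$3$-ball near each of its points.
A locally flat $X$ in a closed $4$-manifold $W$ is a \textit{shadow} of $W$ if its
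exterior is a $1$-handlebody.
Every closed $4$-manifold has a shadow, and every simple polyhedron has a locally flat
embedding in some $4$-manifold \cite{Tur94}.

\begin{definition}[{\cite[Definition~3.1]{NO24}}]
Put $n(R)=1-\chi(R)$ for a region $R$, and $n(X)=\sum_R n(R)$.
For $r\geq0$, put
\[
c_r(X)=c(X)+r\,n(X),
\]
with the exception $c_r(S^2)=0$.
The least value of $c_r$ on the shadows of $W$ is denoted by $\shco_r(W)$.
\end{definition}

In \cite{NO24}, $c_r$ is left undefined for the other closed surfaces, which are never
shadows; this makes no difference below.
If $X\not\cong S^2$, then $n(R)\geq0$ for every region, so $c_r(X)$ is non-decreasing
in $r$.

\subsection{Trisections}
A \textit{$(g;k_1,k_2,k_3)$-trisection} of $W$ is a decomposition into three
$1$-handlebodies with $k_1$, $k_2$ and $k_3$ $1$-handles, whose pairwise intersections
are $3$-dimensional handlebodies of genus $g$ bounded by the triple intersection.
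Trisections can be connected summed, so $g(W\#W')\leq g(W)+g(W')$.
We have $\chi(W)=2+g-k_1-k_2-k_3$, and the fundamental group of each of the three
pieces surjects onto $\pi_1(W)$.
As observed by Chu and Tillmann \cite{CT19}, this gives
\begin{equation}\label{eq:lower}
g(W)\geq\chi(W)-2+3\operatorname{rank}\pi_1(W).
\end{equation}

If $S^2$ is a shadow of $W$, its normal Euler number is $0$ or $\pm1$.
Then $W$ is $S^4$ or $\pm\CP$, and $g(W)\leq1$.
All our upper bounds hold in this case.

\subsection{Handle decompositions to trisections}
Suppose that $W$ is obtained from a $1$-handlebody $Z$ by attaching $2$-handles along a
non-empty framed link $L\subset\partial Z$ and closing up.
A \textit{tunnel system} is a finite set $\tau$ of arcs in $\partial Z$, with disjoint
interiors and meeting $L$ exactly in their endpoints, such that the exterior $V$ of
$L\cup\tau$ is a handlebody.
Then $H=\Nbd(L\cup\tau;\partial Z)$ has connected boundary, and is a handlebody of
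genus $|\tau|+1$.
Let $H'$ be the result of the surgery on $H$ along $L$.
As in \cite{NO24}, we rely on the following standard fact.

\begin{proposition}[{\cite[Lemma~14]{GK16}, \cite[Proposition~4.2]{MSZ16}}]
\label{prop:GK}
The manifold $W$ has a trisection of genus $|\tau|+1$ whose $3$-dimensional
handlebodies are $V$, $H$ and $H'$.
\end{proposition}

We will apply the usual criterion for destabilization to several pairs of curves at once.

\begin{lemma}\label{lem:destab}
Let $a_1,\ldots,a_s$ be disjoint curves on $\partial H$ bounding disks in both $V$ and
$H$, and let $b_1,\ldots,b_s$ be disjoint curves on $\partial H$ bounding disks in $H'$.
Suppose that $a_i$ meets $b_i$ transversely once and misses $b_j$ for $j>i$.
Then $g(W)\leq|\tau|+1-s$.
\end{lemma}

\begin{proof}
Slide $a_2,\ldots,a_s$ over $a_1$ along $b_1$ until they miss $b_1$.
They still bound disks in $V$ and $H$.
Their intersections with $b_2,\ldots,b_s$ do not change, since those curves miss
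$a_1\cup b_1$.
Repeating this, we make the sets $a_i\cup b_i$ mutually disjoint.
The boundary of the punctured torus $\Nbd(a_i\cup b_i;\partial H)$ bounds a disk in each
of $V$, $H$ and $H'$, and splits off a genus one trisection of $S^4$
\cite[Proposition~3.9]{MSZ16}.
The $s$ punctured tori are disjoint, so the genus drops by $s$.
\end{proof}

%======================================================================
\section{Tunnels and trisections from shadows}\label{sec:tunnels}

Let $X\not\cong S^2$ be a shadow of $W$, and write $c=c(X)$ and $n=n(X)$.

\subsection{Cut systems}\label{subsec:cut}
Fix an interior point $o$ of a region $R_0$, and put $S_0=\{o\}$.
Since $X$ is connected, we can number the components $S_1,\ldots,S_m$ of $S(X)$ so that
each $S_i$ with $i\geq1$ shares an adjacent region with some $S_j$, $0\leq j<i$.
A region is \textit{new} at the first $S_i$ to which it is adjacent, and \textit{old} at
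the later ones.
Thus $R_0$ is new at $S_0$, and each of $S_1,\ldots,S_m$ has an old region.

Puncture $R_0$ at $o$, and compactify every region to a surface with boundary.
In each region, choose as its \textit{base} a boundary circle lying over the $S_i$ at
which the region is new.
Join the base to every other boundary circle by one arc, and add arcs with both ends on
the base until the region is cut into a disk.
Because of the puncture, this takes $n+1$ arcs in all, which we call \textit{cut arcs}.
We arrange that in $X$ they avoid the true vertices and are disjoint except at $o$.

A cut arc is \textit{incoming} at $S_i$ if it joins $S_i$ to some $S_j$ with $j<i$.
Every boundary circle over $S_i$ of a region that is old at $S_i$ carries an incoming arc.
Hence each of $S_1,\ldots,S_m$ has one, and
\begin{equation}\label{eq:m}
m\leq n+1.
\end{equation}

Let $G$ be the union of $S(X)$, $\partial X$ and the cut arcs.
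It is a connected graph, whose vertices are $o$, the true vertices and the endpoints of
the cut arcs.
Along an edge $e$ of $G$, the polyhedron consists of three, two or one \textit{sheets},
according as $e$ lies in $S(X)$, is a cut arc, or lies in $\partial X$.
The complement $X\setminus G$ consists of one open disk for each region.
Thus $\Nbd(X;W)$ is obtained from the $1$-handlebody $Z=\Nbd(G;W)$ by attaching
$2$-handles along the link $L=X\cap\partial Z$, which has one component for each region.

\subsection{Shadows to tunnels}
For an edge $e$, let $\Sigma_e\subset\partial Z$ be the belt sphere of the corresponding
$1$-handle.
It meets $L$ in one point for each sheet.
Join each pair of these points by an arc in $\Sigma_e$, so that the arcs form an embedded
triangle if there are three points.
We call these arcs the \textit{seams} of $e$; there are three, one or none.
As $\Sigma_e$ has at most three marked points, every simple arc joining two of them and
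missing the third is isotopic to a seam, relative to the marked points.

The spheres $\Sigma_e$ cut $\partial Z$ into one piece $N_v$ for each vertex $v$.
Let $\Lambda_v\subset S^3$ be the link of $v$ in $X$, regarded as a graph with one vertex
for each half-edge of $G$ at $v$.
Then $N_v$ is $S^3$ with small balls about these vertices removed, and $L\cap N_v$ is what
remains of $\Lambda_v$.
The graph $\Lambda_v$ is connected, and by local flatness it lies in an equatorial
$2$-sphere.

If $v\in S(X)$, then $\Lambda_v$ is $K_4$ or a theta graph with one edge subdivided.
After an isotopy near $\partial N_v$, each of its faces in the equatorial sphere gives a
disk in $N_v$ bounded alternately by arcs of $L$ and by seams, with one seam at each corner.
These disks, and the two halves into which a triangle of seams divides $\Sigma_e$, will be
called \textit{elementary disks}.

Let $\tau$ be a set of seams.
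A seam is \textit{known} if it belongs to $\tau$ or, inductively, if it occurs exactly
once on an elementary disk whose other seams are already known.
An edge or half-edge is known if all its seams are.

\begin{lemma}\label{lem:known}
If all seams are known, then $\tau$ is a tunnel system for $L$.
\end{lemma}

\begin{proof}
Consider first the exterior of the union of $L$ and all seams.
It meets each $\Sigma_e$ in one or two disks, and these disks cut it into copies of the
exteriors of the graphs $\Lambda_v\subset S^3$.
The exterior of a connected graph in an equatorial sphere consists of two balls joined by
one $1$-handle for each face.
Hence the whole exterior is a handlebody.

Now delete the seams outside $\tau$, in the reverse of the order in which they became known.
Each deletion attaches a $2$-handle to the exterior along a meridian of the seam.
The elementary disk that made the seam known gives a properly embedded disk in the
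exterior meeting this meridian once.
So the exterior remains a handlebody.
\end{proof}

The elementary disks give the following rules.
\begin{enumerate}
\item[(R1)]
If two seams of an edge in $S(X)$ are known, so is the third.
\item[(R2)]
If two half-edges at a true vertex are known, so is one seam of each of the other two.
If three are known, so is the fourth.
\item[(R3)]
Let a cut arc $\gamma$ end at $p\in S(X)$, lying in the sheet $\sigma$.
If the seam not touching $\sigma$ is known on one side of $p$, it is known on the other.
If $\gamma$ is known, the same holds for the other two seams.
If both sides of $p$ are known, so is $\gamma$.
\end{enumerate}
Indeed, (R2) holds because any three vertices of $K_4$ span a face.
The first sentence of (R3) comes from the bigon of $\Lambda_p$, and the other two come
from its two triangles.

Call $S_i$ a \textit{pendant circle} if it has no true vertex and exactly one of its three
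sheets belongs to an old region.
Let $y$ be the number of pendant circles.

\begin{proposition}\label{prop:tunnels}
The link $L$ has a tunnel system $\tau$ of $1+2c+n+y$ seams, such that every pendant
circle has an edge with exactly two seams in $\tau$.
\end{proposition}

\begin{proof}
At each $S_i$ with $i\geq1$ we will \textit{select} one or two incoming arcs, and put some
seams of the edges of $S_i$ into $\tau$.
We also put into $\tau$ the seam of every cut arc that is not selected.

We show, by descending induction on $i$, that the edges of $S_i$ and the arcs selected at
$S_i$ are known.
Any other cut arc ending on $S_i$ is either not selected or selected at a later component,
so it is known.
By (R3) we may ignore its endpoints, treating the edges on their two sides as a single edge.
Again by (R3), it is enough to show that the edges of $S_i$ are known.
Let $c_i$ be the number of true vertices in $S_i$.

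\smallskip
(a) \textit{Suppose that $c_i\geq1$.}
Select any incoming arc, and let $p$ be its endpoint on $S_i$.
Now $S_i$ has $c_i+1$ vertices and $2c_i+1$ edges, so $c_i+1$ edges lie outside a spanning
tree.
Take a leaf $v\ne p$ of the tree.
Three half-edges at $v$ lie outside the tree, and one of them belongs to an edge $e$
containing neither of the other two.
Put into $\tau$ two seams of each edge outside the tree other than $e$.
By (R1) and (R2), one seam of $e$ is known; put another into $\tau$.
All edges outside the tree are now known, and (R2) gives the edges of the tree, from the
leaves towards $p$.
We have used $2c_i+1$ seams.

\smallskip
(b) \textit{Suppose that $S_i$ is a circle that is not pendant.}
At least two of its sheets belong to old regions.
If the monodromy around $S_i$ permutes the sheets non-trivially, it moves one of these two.
Select an incoming arc ending, at a point $p$, in a sheet $\sigma$ that is moved.
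The seams not touching $\sigma$ just before and just after $p$ are then different seams of
the single edge of $S_i$.
By (R3) and (R1), it suffices to put one of them into $\tau$.

If the monodromy is trivial, select two incoming arcs in different sheets $\sigma$ and
$\sigma'$.
Their endpoints divide $S_i$ into two edges.
On one edge, put into $\tau$ the seam not touching $\sigma$ and the seam not touching
$\sigma'$.
Each passes to the other edge across one of the two endpoints, and (R1) applies to both
edges.

\smallskip
(c) \textit{Suppose that $S_i$ is pendant.}
Select its incoming arc, and put two seams of one edge into $\tau$.
Then (R1) applies.

\smallskip
Thus $\tau$ is a tunnel system by Lemma~\ref{lem:known}.
The number of seams used at $S_i$, minus the number of arcs selected there, is $2c_i$ in
(a) and (b), and is $1$ in (c).
There are $n+1$ cut arcs, so $|\tau|=(n+1)+2c+y$.
\end{proof}

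\subsection{Tunnels to trisections}
A \textit{matching} is a set of pairs $(S,R)$, where $S$ is a pendant circle and $R$ is a
region containing exactly one sheet of $S$, in which no circle or region occurs twice.

\begin{proposition}\label{prop:matching}
If a matching leaves $u$ pendant circles unmatched, then $g(W)\leq2+2c+n+u$.
\end{proposition}

\begin{proof}
Take $\tau$ as in Proposition~\ref{prop:tunnels}.
A pendant circle $S$ has an edge $e$ for which $\Sigma_e\cap(L\cup\tau)$ is an arc.
Hence $a_S=\Sigma_e\cap\partial H$ is a single curve, and it bounds disks in $V$ and $H$.
For a region $R$, draw the framing of the corresponding component of $L$ as a curve $b_R$
on $\partial H$, running along that component and avoiding the feet of the tunnels.
It bounds a disk in $H'$, and it meets $a_S$ once for each sheet of $S$ contained in $R$.

Form a graph by joining each pendant circle to each adjacent region by a single edge.
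This graph is a forest, since the last circle $S_i$ on a cycle would have two old regions.
If the matching has $s\geq1$ pairs, its $2s$ vertices therefore span fewer than $2s$ edges.
So some matched circle is adjacent to no matched region except its partner.
Put this pair first, remove it, and continue.
In the resulting order, the pairs $(a_S,b_R)$ satisfy the hypothesis of
Lemma~\ref{lem:destab}.
Since $s=y-u$, the proposition follows.
\end{proof}

\begin{theorem}\label{thm:basic}
If $W$ has a shadow $X$ whose singular set has $m$ components, then
\[
g(W)\leq2+2c_{1/2}(X)+\max\{m-1,0\}\leq 2+2c_1(X).
\]
\end{theorem}

\begin{proof}
We may assume $X\not\cong S^2$.
If there is a pendant circle, match one with its old region.
Then $u\leq\max\{m-1,0\}$, which is at most $n$ by \eqref{eq:m}.
Apply Proposition~\ref{prop:matching}.
\end{proof}

%======================================================================
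\section{The weight $3/4$}\label{sec:weight}

\subsection{Matchings and caps}
A \textit{cap} of $X$ is a projective plane made of a circle component $S$ of $S(X)$ and
a disk region whose boundary runs twice around $S$.
It is \textit{attached} to the region containing the third sheet of $S$.

\begin{lemma}\label{lem:count}
Let $X$ be a shadow of $W$ in which no two caps are attached to the same region.
Then $g(W)\leq2+2c_{3/4}(X)$.
\end{lemma}

\begin{proof}
We may assume $X\not\cong S^2$.
By Proposition~\ref{prop:matching}, we need a matching with $2u\leq n$.
Call a pendant circle \textit{folded} if it has one new region, and \textit{forked} if it
has two.
Let $f(R)$ be the number of folded circles whose old region is $R$.
Match each $R$ having $f(R)\geq1$ with one of these circles, taking the circle of a cap if
one is among them.
Match each forked circle, when possible, with one of its new regions having $f=0$.
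This is a matching, since a region is new at only one component.

Let each unmatched circle place two tokens: a folded circle on its old region and its new
region, and a forked circle on its two new regions.
It suffices to show that a region $R$ receives at most $n(R)$ tokens.
Note that $n(R)\geq b-1$ if $R$ has $b$ boundary circles, not counting the puncture $o$.

Suppose $f(R)\geq1$.
Then $R$ receives $f(R)-1$ tokens from circles at which it is old.
If $R=R_0$, it receives no others, and $b\geq f(R)$.
If $R\neq R_0$, it receives at most one more, and $b\geq f(R)+1$.

Suppose $f(R)=0$.
Then $R$ can receive a token only from an unmatched folded circle at which it is new.
By the hypothesis and our choice of matching, that circle does not belong to a cap.
So $R$ is not a disk, and $n(R)\geq1$.
\end{proof}

\subsection{Two caps on one region}
We will show that two caps attached to one region give a connected summand.
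The method of simplifying a shadow by compressing a torus comes from Martelli \cite{Mar11}.
We use two classical facts.

\begin{enumerate}
\item[(F1)]
Let a torus split a connected sum $N$ of copies of $S^1\times S^2$ into two pieces.
As $\pi_1(N)$ is free, the loop theorem gives a compressing disk in one piece.
That piece is the connected sum of a solid torus and a closed manifold $N'$.
Moreover, $N$ is the connected sum of $N'$ and the Dehn filling of the other piece along
the boundary of the disk.
Both summands are again connected sums of copies of $S^1\times S^2$.
\item[(F2)]
Let $K$ be a knot in a solid torus, parallel to a curve $f$ on the boundary with winding
number $2$.
Perform surgery on $K$ with the framing that differs by $d\in\Z$ from the torus framing.
If $d=0$, the result has an $\RP^3$ summand.
Otherwise it is Seifert fibered over a disk, with regular fiber $f$ and multiplicities $2$
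and $|d|$.
It is a solid torus if $|d|=1$, and has incompressible boundary if $|d|\geq2$.
See \cite[Section~7]{Gor83}.
\end{enumerate}

Consider two caps, indexed by $i=1,2$.
The boundary $S^1\times S^2$ of a neighborhood of the circle of the $i$-th cap meets $X$ in
a closed $3$-braid.
The third sheet gives a component with one strand.
Its exterior is a solid torus $U_i$, whose meridian $\mu$ is a normal circle of that sheet.
The other component $K_i$ is a closed $2$-braid in $U_i$.
Given a longitude $x_i$ of $U_i$, it is therefore parallel to a curve
$f_i=2x_i+h_i\mu$ on $\partial U_i$, with $h_i$ odd.

The part $E_i$ of $\partial\Nbd(X;W)$ lying over the cap is obtained from $U_i$ by integral
surgery on $K_i$.
Orient the meridian $\nu_i$ of $K_i$ so that $\mu=2\nu_i$ in homology, and write the
surgery slope as the torus framing plus $d_i\nu_i$.
Then
\begin{equation}\label{eq:H1}
H_1(E_i)=\langle x_i,\nu_i\mid 2x_i+e_i\nu_i=0\rangle,
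\qquad \mu=2\nu_i,\qquad e_i=2h_i+d_i.
\end{equation}

\begin{lemma}\label{lem:summand}
Let $M_0$ be a $4$-dimensional regular neighborhood of a locally flat polyhedron made of
two caps joined by an annulus.
If $\partial M_0\cong S^1\times S^2$, then $g(\widehat{M_0})\leq3$.
\end{lemma}

\begin{proof}
With its two disk regions punctured, the polyhedron collapses onto a circle.
So $M_0$ is obtained from $S^1\times B^3$, whose boundary is $U_1\cup U_2$, by attaching
$2$-handles along $K_1\cup K_2$.
Thus $\partial M_0=E_1\cup E_2$.
Take $x_1=x_2=x$ on the common boundary torus $T$.
By \eqref{eq:H1}, the kernel of the surjection $H_1(T;\Q)\to H_1(E_i;\Q)$ is spanned by
$4x+e_i\mu$.
Since $b_1(\partial M_0)=1$, we get $e_1=e_2$, and hence $d_1\equiv d_2\pmod4$.

Neither $d_i$ is zero, by (F2).
The torus $T$ compresses, say in $E_1$.
Then $|d_1|=1$, and $E_1$ is a solid torus with meridian $4x+e_1\mu=2f_2+d_2\mu$.
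This curve meets $f_2$ exactly $2|d_2|$ times.
Hence $\partial M_0$ is Seifert fibered over $S^2$ with multiplicities $2$, $|d_2|$ and
$2|d_2|$.
Its fundamental group is cyclic and surjects onto the corresponding triangle group, so
$|d_2|=1$.
It follows that $d_1=d_2$ and $h_1=h_2$.

Thus $K_1\cup K_2$ is isotopic to two parallel curves on $T$.
Take a spanning arc in each of the two annuli between them.
The exterior of the resulting graph consists of two solid tori joined by two $1$-handles.
So the two arcs form a tunnel system, and Proposition~\ref{prop:GK} applies.
\end{proof}

\begin{lemma}\label{lem:split}
Let $X$ be a shadow of $W$ with two caps attached to the same region.
Let $X'$ be obtained from $X$ by replacing each of the two caps with a disk.
Then $X'$ is a shadow of a closed $4$-manifold $W'$ with $g(W)\leq g(W')+3$.
If $X'\cong S^2$, we can take $W'=S^4$.
\end{lemma}

\begin{proof}
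Choose a circle $C$ in the region that splits $X$ as $X_A\cup X_B$, where $X_A$ consists
of the two caps and a pair of pants $P$.
The normal disks over $C$ form a solid torus $U$, which splits $M=\Nbd(X;W)$ as
$M_A\cup M_B$.
Its boundary splits $\partial M$ as $A\cup B$, where $A=E_1\cup(P\times S^1)\cup E_2$.
Take $x_1$, $x_2$ and a longitude $\ell$ of $U$ to be the boundary curves of a section of
$P\times S^1$, oriented so that $\ell=x_1+x_2$.
By \eqref{eq:H1},
\[
H_1(A)=\langle x_1,x_2,\nu_1,\nu_2\mid
2x_1+e_1\nu_1=2x_2+e_2\nu_2=0,\ 2\nu_1=2\nu_2\rangle .
\]
This group has rank one, and $x_i=-e_i\mu/4$ rationally.
The element $\nu_1-\nu_2$ has order exactly $2$, as is shown by the homomorphism to $\Q/\Z$
sending $(x_1,x_2,\nu_1,\nu_2)$ to $(-e_1/4,0,1/2,0)$.

Since $H_1(A)$ has torsion, (F1) shows that $\partial U$ compresses in $B$.
Let $\lambda=p\ell+q\mu$ be the boundary of a compressing disk, with $p$ and $q$ coprime.
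The filling $A(\lambda)$ is a summand of $\partial M$, so $H_1(A)/\langle\lambda\rangle$ is
torsion-free.
Thus $\nu_1-\nu_2$ is a multiple of $\lambda$, and $\lambda$ has finite order.
This implies $A(\lambda)\cong S^1\times S^2$, and also $4q=p(e_1+e_2)$, so $p$ divides $4$.
If $p$ were even, killing $\nu_1$ and $\nu_2$ would map $H_1(A(\lambda))\cong\Z$ onto
$(\Z/2\Z)^2$.
Hence $p=\pm1$.

So a longitude of $U$ bounds a disk in $B$, that is, $U$ is unknotted in a $3$-ball of
$\partial M_B$.
A collar of this ball in $M_B$ is a $2$-handle attached to $M_A$ along $C$.
Therefore $M\cong M_0\natural M_B$, where $M_0$ is a regular neighborhood of $X_A$ with $C$
capped off by a disk, and $\partial M_0=A(\lambda)$.
Put $W'=\widehat{M_B}$.
Then $W\cong\widehat{M_0}\#W'$, and Lemma~\ref{lem:summand} gives $g(W)\leq g(W')+3$.

Attaching a $2$-handle to $M_B$ along the unknot $C$ with framing $\lambda$ gives
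$M_B\natural(S^2\times D^2)$.
This is a regular neighborhood of $X'$, and it also closes up to $W'$.
Finally, if $X'\cong S^2$, then $X_B$ is a disk and $M_B$ is a $4$-ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:main}
If $r\geq3/4$, then $g(W)\leq2+2\shco_r(W)$ for every closed $4$-manifold $W$.
\end{theorem}

\begin{proof}
It suffices to prove $g(W)\leq2+2c_{3/4}(X)$ for every shadow $X$ of $W$.
We use induction on the number of components of $S(X)$.
If no two caps are attached to the same region, this is Lemma~\ref{lem:count}.
Otherwise take $X'$ and $W'$ from Lemma~\ref{lem:split}.
If $X'\cong S^2$, then $n(X)=1$ and $g(W)\leq3<2+2c_{3/4}(X)$.
If not, then $c(X')=c(X)$ and $n(X')=n(X)-2$, so
\[
g(W)\leq g(W')+3\leq2+2c_{3/4}(X')+3=2+2c_{3/4}(X).\qedhere
\]
\end{proof}

\subsection{Examples}
Our examples are doubles.
That a shadow of a double arises by attaching small disks to regions is known from
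\cite{Mar11,KMN22}; we include the verification.

\begin{theorem}\label{thm:examples}
For every $k\geq1$, there is a closed $4$-manifold $W_k$ such that
$g(W_k)\geq3k$ and $\shco_r(W_k)\leq2rk$ for all $r\geq0$.
Hence \eqref{eq:NO} fails for every $r<3/4$.
\end{theorem}

\begin{proof}
Let $P$ be a planar surface with boundary circles $C_0,C_1,\ldots,C_k$.
For $i=1,\ldots,k$, identify $C_i$ with a projective line in a copy $F_i$ of $\RP^2$.
This gives a simple polyhedron $Q$ with $\chi(Q)=(1-k)+k=1$, and $\pi_1(Q)$ is the free
product of $k$ copies of $\Z/2\Z$.
Let $M$ be a regular neighborhood of a locally flat copy of $Q$ in a $4$-manifold, and let
$W_k$ be the double of $M$.

Choose a closed disk $D_i\subset F_i\setminus C_i$.
With the interiors of these disks removed, $Q$ collapses onto a graph.
Hence $M$ consists of a $1$-handlebody $Z$ and $k$ $2$-handles $D^2\times D^2$, with cores
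$D_i=D^2\times\{0\}$.
The double is obtained from $M$ by attaching $k$ dual $2$-handles along the belt circles
$\{0\}\times S^1$, and then a second copy of $Z$.

Regard $D^2$ as the unit disk in $\mathbb C$, and isotope each belt circle inside
$D^2\times S^1$ to $\{(z/2,z)\mid|z|=1\}$.
The core of the dual handle, extended by the annulus
\[
\{(z/2,tz)\mid |z|=1,\ 0\leq t\leq1\},
\]
is a disk $D_i'$.
It meets $Q$ only along its boundary, the circle of radius $1/2$ in $D_i$.
Then $X=Q\cup D_1'\cup\cdots\cup D_k'$ is a locally flat simple polyhedron, and the union
of $M$ and the dual $2$-handles is a regular neighborhood of it.
Its exterior is the second copy of $Z$, so $X$ is a shadow of $W_k$.

This shadow has no true vertices.
Its regions are $P\setminus(C_1\cup\cdots\cup C_k)$, for which $n=k$, together with $k$
annuli and $2k$ disks.
Hence $n(X)=2k$ and $\shco_r(W_k)\leq2rk$.

On the other hand, $\chi(W_k)=2\chi(Q)=2$, and $\pi_1(W_k)\cong\pi_1(X)\cong\pi_1(Q)$ has
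rank $k$.
By \eqref{eq:lower}, $g(W_k)\geq3k$.
If $r<3/4$, then $3k>2+4rk$ as soon as $k>2/(3-4r)$.
\end{proof}

\begin{remark}
These shadows have one boundary circle, as \cite{NO24} allows, but the boundary is not the
cause of the failure.
Cap $C_0$ off by a disk $D_0$ before thickening, and treat $D_0$ like the other disks $D_i$.
The resulting shadow has no boundary, and still has $c=0$ and $n=2k$.
The double now has Euler characteristic $4$ and first homology $(\Z/2\Z)^{k-1}$, so its
trisection genus is at least $3k-1$ by \eqref{eq:lower}.
\end{remark}

%======================================================================
\end{document}
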